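\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{{\cal D}}
\newcommand{\cT}{{\cal T}}
\newcommand{\oA}{\overline{A}}

\begin{document}

\title{Real-time amplitudes to all loop orders at finite temperature and chemical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the spectral form of real-time thermal propagators to any number of legs and loops. An exact $n$-point function is a sum of $(n-1)!$ spectral integrals over products of two-point matrices. Every Feynman graph is a sum of tree graphs built from the same matrices. This gives all its loop energy integrals in closed form, for every component, any number of folds of the time contour, and any mixture of statistics and chemical potentials. Each tree is free of pinch singularities, even when line energies coincide. The denominators that occur are exactly the poles of the analytic amplitude, and the cost of evaluation is linear in the number of cuts of the graph into two connected parts.
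\end{abstract}

\maketitle

\section{Introduction}

The real-time formulation of thermal field theory \cite{Niemi,Landsman} gives amplitudes directly at physical energies, at the price of a matrix index on every vertex. Mallik and Sarkar \cite{MS} showed that it pays to keep the propagators in spectral form. Any two-point function is then an integral of its spectral density over one of two universal matrices, which contain no step functions of energy even at nonzero chemical potential. They used this form to do the energy integral of a one-loop self-energy.

For general graphs, however, the loop energies have been eliminated mainly in imaginary time. There one has Gaudin's sum over spanning trees \cite{Gaudin65} and algorithms based on residues \cite{AMI,LTD}. Most recently Kaibi and Tag \cite{KT} gave a recursion over the connected sets of vertices containing a root, with cost $O(M2^{V-1})$ for $V$ vertices and $M$ lines. They leave open the cases of mixed statistics and degenerate energies. Analytic continuation of such results yields the retarded and advanced functions \cite{Evans,Hyrkas}, but the other real-time components are not single continuations \cite{Weldon}. They require a further reconstruction \cite{Guerin,Ge}, whose general form has been worked out explicitly for up to four legs \cite{Ge}. The thermal operator of Ref.~\cite{Brandt} reduces a graph to its zero-temperature counterpart, which remains to be evaluated. Spectral representations of exact multipoint functions are also known \cite{Haehl,CCL,KLD}. We know of no closed formula for all real-time components of an arbitrary graph.

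Here we obtain such a formula, Eqs.~(\ref{rec}) and (\ref{main}). It follows from an identity which turns the product of all propagators in a graph into a sum of trees, before any vertex time is integrated. We prove the formula as an equality of distributions, including the degenerate energies forced by self-energy insertions. No adiabatic switching is assumed.

Two further results come with it. The representation of Ref.~\cite{MS} extends to all exact $n$-point functions without any new matrix. In imaginary time we get a refinement of the recursion of Ref.~\cite{KT} which covers both of its open cases, needs only a subset of its states, and is exponentially cheaper for some families of graphs.

Sec.~II collects the properties of a single line, and Sec.~III treats exact correlation functions. Graphs are reduced to trees in Sec.~IV, and the main formula is proved in Sec.~V. Sec.~VI deals with poles and cost, Sec.~VII has examples, and Sec.~VIII discusses the scope of the results.

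\section{Free theory}

Let the time contour $c$ run from $\tau_i=-T$ to $\tau_f=-T-i\beta$ with non-increasing imaginary part, and let $\theta_c$ be its step function. At fixed spatial momentum a propagator, free or complete, has the form $i\int (d\om/2\pi)\rho(\om)\,g(\tau,\tau';\om,\lm)$ \cite{Mills,MS}, where
\be
g(\tau,\tau';E,\lm)=e^{-iE(\tau-\tau')}\{\theta_c(\tau,\tau')+f(E,\lm)\},\qquad
f(E,\lm)=\frac{\lm}{e^{\beta E}-\lm}.
\label{g}
\ee
The fugacity is $\lm=e^{\beta\mu}$ for a boson and $\lm=-e^{\beta\mu}$ for a fermion, so that in the latter case $f$ is minus the Fermi function. It will be useful to allow any complex $\lm\neq0$. Since $(1+f)/f=e^{\beta E}/\lm$, we have
\be
g(\tau',\tau;E,\lm)=-g(\tau,\tau';-E,\lm^{-1}),\qquad
g(\tau_f,\tau';E,\lm)=\lm^{-1}g(\tau_i,\tau';E,\lm).
\label{kms}
\ee
The second relation is the Kubo-Martin-Schwinger (KMS) condition. For real $E$ and either ordering of the times, $|g|$ is monotonic in $|{\rm Im}(\tau-\tau')|\in[0,\beta]$. Its values at the ends of this interval give
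\be
|g|\le \max(|\lm|,|\lm|^{-1})\,(1+|f|).
\label{bound}
\ee

Our basic tool is the following fact. Let $U(\tau)$ be $e^{-iE\tau}$ times a piecewise constant function on $c$. Suppose that $U$ jumps by $\Delta_j$ at the points $\tau_j$ and that $U(\tau_f)=\lm^{-1}U(\tau_i)$. Then
\be
U(\tau)=\sum_j g(\tau,\tau_j;E,\lm)\,\Delta_j\qquad{\rm if}\quad e^{\beta E}\neq\lm .
\label{jump}
\ee
Indeed, the difference of the two sides has no jumps, so it is a multiple of $e^{-iE\tau}$. It also obeys the KMS condition, so it vanishes.

For real times we take a contour with $2K$ horizontal branches, $\tau=t-i\sigma_a$ with $|t|\le T$ and $0=\sigma_1\le\dots\le\sigma_{2K}\le\beta$, completed by vertical pieces at $t=\pm T$. Branch $a$ has the direction $s_a=(-1)^{a-1}$. The usual formalism has $K=1$, while $K>1$ gives out-of-time-order functions. Let $c^\pm_{ba}$ be the value of $\theta_c(\tau,\tau')$ for $\tau$ on branch $b$, $\tau'$ on branch $a$ and $\pm(t-t')>0$. It is $1$ for $b>a$, $0$ for $b<a$, and $(1\pm s_a)/2$ for $b=a$. The Fourier transform of $ig$ with $e^{ip(t-t')}$ is the limit $\eta\to0^+$ of
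\be
\Lm_{ba}(E,p,\lm)=\frac{P^+_{ba}(p)}{E-p-i\eta}-\frac{P^-_{ba}(p)}{E-p+i\eta},\qquad
P^\pm_{ba}(p)=e^{-p(\sigma_b-\sigma_a)}\{c^\pm_{ba}+f(p,\lm)\}.
\label{Lam}
\ee
We have replaced $E$ by $p$ in the factors which multiply $\delta(E-p)$ in the limit. This choice will matter in Sec.~V, where the matrices are multiplied at finite $\eta$. For $K=1$ and $\sigma_2=\beta/2$, the values $\lm=1$ and $\lm=-e^{\beta\mu}$ give the two matrices of Ref.~\cite{MS}.

A translation invariant function of $n$ contour times is transformed in the same way. We put $\tau_j=t_j-i\sigma_{a_j}$, multiply by $\exp(i\sum p_jt_j)$ with $\sum p_j=0$, and integrate over all the $t_j$ but one. For a set $I$ of legs we write $p_I=\sum_{j\in I}p_j$ and $\lm_I=\prod_{j\in I}\lm_j$, and we define
\be
\cD=\{p:\ e^{\beta p_I}\neq\lm_I\ \mbox{for every nonempty proper subset } I\}.
\ee
This domain omits only the poles of the Bose functions of external energies, where contact terms can occur \cite{CCL,Ge}.

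\section{Interacting theory}

Let $O_1,\dots,O_n$ be Heisenberg operators with definite statistics and conserved charges. We assign to $O_j$ the fugacity $\lm_j=\pm e^{\beta\mu_j}$, where $\mu_j$ is the chemical potential of the charges it removes. Consider
\be
{\cal G}=i^{n-1}\langle T_c\,O_1(\tau_1)\cdots O_n(\tau_n)\rangle ,\qquad \textstyle\prod_j\lm_j=1 .
\ee
To keep all sums finite we regulate the theory so that its Hilbert space has finite dimension. Each operator is then a finite sum of components with $O^\om(\tau)=e^{-i\om\tau}O^\om$.

Replace $O_1$ by one such component. As a function of $\tau_1$, ${\cal G}$ is now $e^{-i\om\tau_1}$ times a piecewise constant function. By cyclicity of the trace it obeys the KMS condition with $\lm_1$, so Eq.~(\ref{jump}) applies. To find the jump at $\tau_j$ we move $O_j$ next to $O_1$ under the sign $T_c$. The jump is the $(n-1)$-point function in which this pair is replaced by the graded commutator $[O_1^\om,O_j\}(\tau_j)$. The new operator has fugacity $\lm_1\lm_j$, and we repeat the step with its components.

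After $n-1$ steps we have one term for each permutation $\pi$ with $\pi_1=1$. It contains the chain $\prod_j g(\tau_{\pi_j},\tau_{\pi_{j+1}};E_j,\lm_{I_j})$, where $I_j=\{\pi_1,\dots,\pi_j\}$ and $E_j$ is the total frequency of the first $j$ components. Its weight is the spectral density $\rho_\pi$ defined by
\be
\zeta_\pi\big\langle[\cdots[O_{\pi_1}(t_{\pi_1}),O_{\pi_2}(t_{\pi_2})\},\cdots,O_{\pi_n}(t_{\pi_n})\}\big\rangle
=\int\rho_\pi(E_1,\dots,E_{n-1})\prod_{j=1}^{n-1}\frac{dE_j}{2\pi}\,e^{-iE_j(t_{\pi_j}-t_{\pi_{j+1}})},
\ee
with $\zeta_\pi$ the sign of the permutation of the fermionic operators. The time differences along a chain are independent variables. Hence, on $\cD$ and for $\eta\to0^+$,
\be
{\cal G}_{a_1\dots a_n}(p)=\sum_{\pi:\,\pi_1=1}\int\rho_\pi(E_1,\dots,E_{n-1})
\prod_{j=1}^{n-1}\frac{dE_j}{2\pi}\,\Lm_{a_{\pi_j}a_{\pi_{j+1}}}(E_j,p_{I_j},\lm_{I_j}).
\label{exact}
\ee

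We must still cover a step with $e^{\beta E_j}=\lm_{I_j}$. There Eq.~(\ref{jump}) holds with $f$ omitted from $g$ and a multiple of $e^{-iE_j\tau}$ added. Under a common shift of the times in $I_j$ by $t$, the added term is multiplied by $e^{-iE_jt}$. Its Fourier transform is therefore supported at $p_{I_j}=E_j$, outside $\cD$. The term containing $f$ in $\Lm$ also vanishes on $\cD$ in this case. Thus Eq.~(\ref{exact}) is unaffected.

For $n=2$ this is the representation of Ref.~\cite{MS}. That the $(n-1)!$ nested commutators determine all thermal correlators was shown by Haehl et al.~\cite{Haehl}, and the commutation step is the one used in proofs of the thermal Wick theorem \cite{Gaudin60,VLP}. What Eq.~(\ref{exact}) adds is the factorisation of the kernel into two-point matrices, for every $n$ and $K$.

\section{Loop graphs}

Take a connected graph $G$ with $V$ vertices and $M$ lines, whose vertices are local in time and carry no time derivatives. A line with both ends at one vertex is a constant and is omitted. Let $X$ be the set of the $n$ external vertices, one of which is chosen as the root $r$. We write each line $e$ in spectral form, with energy $\om_e$ and fugacity $\lm_e$, and orient it from the second argument of $g$ to the first. We abbreviate its factors in Eq.~(\ref{g}) as $g_e$ and $f_e$.

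Couplings, signs, spin factors and spectral densities do not depend on the vertex times. The whole problem of the loop energies is thus to find the Fourier transform of
\be
A=i^{V-1}\int_c\prod_{v\notin X}d\tau_v\prod_e g_e .
\label{A}
\ee
The $\om_e$ are arbitrary real numbers for which the $f_e$ are finite.

For a set $C$ of vertices define
\be
E_C=\sum_{e\ {\rm into}\ C}\om_e-\sum_{e\ {\rm out\ of}\ C}\om_e,\qquad
\lm_C=\prod_{e\ {\rm into}\ C}\lm_e\prod_{e\ {\rm out\ of}\ C}\lm_e^{-1},\qquad
p_C=\sum_{v\in C\cap X}p_v .
\ee
Then $E_C=\sum_{v\in C}E_v$ and $\lm_C=\prod_{v\in C}\lm_v$. Conservation of the charges and of fermion parity means that $\lm_v=1$ at internal vertices. We call $C$ a {\it bond} if $r\notin C$ and both $C$ and its complement are connected. A bond is {\it active} if it contains an external vertex, and {\it static} otherwise. The collection of connected components of a set $Y$ is denoted by $[Y]$.

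We first recall why $A$ does not depend on $T$. The points $\tau_i$, $\tau_f$ and the external times divide $c$ into arcs. For each ordering of the vertices, Eq.~(\ref{A}) is a product of iterated integrals of exponentials along these arcs, and so depends only on their end points. The derivative of $A$ with respect to $\tau_i$, with $\tau_f=\tau_i-i\beta$, is a sum over internal $v$ of the difference between the integrands at $\tau_v=\tau_f$ and $\tau_v=\tau_i$. It vanishes by Eq.~(\ref{kms}), since $\lm_v=1$. Taking $T=1+\max_X|t_v|$ and using Eq.~(\ref{bound}), we see that $A$ grows at most polynomially with the external times. It is therefore a tempered distribution, and by dominated convergence it is continuous in the $\om_e$ and $\lm_e$.

Now let $C$ be a bond. Let $U_C(\tau)$ be the product of $g_e$ over all lines with at least one end in $C$, where every end outside $C$ is placed at the same time $\tau$. For $v\in C$ put
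\be
J(v,C)=\prod_{\rm in}(1+f_e)\prod_{\rm out}f_e-\prod_{\rm in}f_e\prod_{\rm out}(1+f_e).
\label{J}
\ee
The products run over the lines which join $v$ to the outside of $C$, entering or leaving $v$. If there are no such lines, $J=0$. We claim that for $e^{\beta E_C}\neq\lm_C$ and distinct times,
\be
U_C(\tau)=\sum_{v\in C}J(v,C)\,g(\tau_v,\tau;E_C,\lm_C)\prod_{C'\in[C-v]}U_{C'}(\tau_v).
\label{key}
\ee

To see this, note that $U_C(\tau)$ satisfies the conditions for Eq.~(\ref{jump}) with energy $-E_C$ and fugacity $\lm_C^{-1}$. When $\tau$ passes $\tau_v$, the product of the lines joining $v$ to the outside jumps by $-J(v,C)$. Every other line touches exactly one component $C'$ of $C-v$, and any end of it outside $C'$ is at that moment at $\tau_v$. The jump of $U_C$ is thus $-J(v,C)\prod U_{C'}(\tau_v)$. Reversing $g$ with Eq.~(\ref{kms}) gives Eq.~(\ref{key}).

The integrand of Eq.~(\ref{A}) is $\prod_{C\in[G-r]}U_C(\tau_r)$, and each of these $C$ is a bond. If $C$ is a bond and $v$ has a line leaving it, each $C'\in[C-v]$ is again a bond, because the outside of $C$ and the other components are all joined to $v$. So Eq.~(\ref{key}) can be iterated, and only bonds appear.

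We iterate it for active bonds only. For a static bond we integrate $U_C(\tau)$ over all times in $C$. By the argument given above the result is independent of $\tau_i$, and by translation invariance it is then independent of $\tau$. We may put $\tau=\tau_i$ and straighten the contour, to get
\be
Z_C\equiv\int_c\prod_{v\in C}i\,d\tau_v\;U_C(\tau)
=\int_0^\beta\prod_{v\in C}du_v\prod_{e:\,w\to w'}e^{-\om_e(u_{w'}-u_w)}\{\theta(u_{w'}-u_w)+f_e\}.
\label{Z}
\ee
Here $e$ runs over the lines of $U_C$, and $u=0$ outside $C$. This number is analytic in the line energies wherever the $f_e$ are finite. Integration of Eq.~(\ref{key}) evaluates it recursively,
\be
Z_C=\frac{1}{E_C}\sum_{v\in C}J(v,C)\prod_{C'\in[C-v]}Z_{C'},
\label{Zrec}
\ee
and Eq.~(\ref{Z}) shows that the singularity at $E_C=0$ is removable.

Each term of the iteration defines a tree $\cT$ rooted at $r$. Its other vertices are those picked out in Eq.~(\ref{key}). We write $C_v$ for the active bond from which $v$ was picked, and $v'$ for the parent of $v$, whose removal produced $C_v$. The tree contains all of $X$, and its leaves are external. If $e^{\beta E_C}\neq\lm_C$ for all active bonds, we have shown that
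\be
A=\sum_\cT W_\cT\int_c\prod_{v\in\cT-X}d\tau_v\prod_{v\in\cT-r}i\,g(\tau_v,\tau_{v'};E_{C_v},\lm_{C_v}),\qquad
W_\cT=\prod_{v\in\cT-r}J(v,C_v)\prod_C Z_C ,
\label{trees}
\ee
where the last product is over the static bonds split off along the way. Each line of $G$ enters exactly one factor of $W_\cT$.

\section{Form of amplitudes}

We can now state the main result. Fix the branches $a_v$ of the external vertices. For a static bond put $\Phi_a(C)=Z_C$, and for an active bond put
\be
\Phi_a(C)=\sum_{v\in C}J(v,C)\sum_{b=1}^{2K}w_b(v)\,\Lm_{ba}(E_C,p_C,\lm_C)\prod_{C'\in[C-v]}\Phi_b(C'),
\label{rec}
\ee
with $w_b(v)=s_b$ for internal $v$ and $w_b(v)=\delta_{ba_v}$ for external $v$. {\it For all real line energies with finite $f_e$, the Fourier transform of Eq.~(\ref{A}) is}
\be
A_{\{a\}}(p)=\lim_{\eta\to0^+}\prod_{C\in[G-r]}\Phi_{a_r}(C)
\label{main}
\ee
{\it as a distribution on $\cD$. The limit exists for each tree separately and is continuous in the line energies.}

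Formally this is the Fourier transform of Eq.~(\ref{trees}). But two points need proof. The energies $p_{C_v}$ of a tree are in general linearly dependent, so the product of its matrices could contain pinch singularities. Also the vertical parts of the contour cannot simply be dropped, since lines of sharp energy do not decay in time \cite{Gelis}. We proceed in three steps. In the first two we fix a tree and treat the $E_{C_v}$ as independent real variables.

{\it Cancellation of pinches.} Insert Eq.~(\ref{Lam}) and expand, so that the line $(v,v')$ carries a sign $\ep_v$ and the factor $\ep_vP^{\ep_v}/(E_{C_v}-p_{C_v}-i\ep_v\eta)$. Consider an internal vertex of the tree. Let the line to its parent carry $(p,\lm)$, and let those to its children carry $(p_j,\lm_j)$. Then $p=\sum p_j$ and $\lm=\prod\lm_j$. We claim that
\be
\sum_b s_b\,P^{\pm}_{ba}(p)\prod_jP^{\mp}_{b_jb}(p_j)=0 .
\label{lt}
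\ee
The exponentials containing $\sigma_b$ cancel, and $c^\mp_{b_jb}=1-c^\pm_{bb_j}$. Apart from $s_b$, the summand therefore depends on $b$ only through row $b$ of $c^\pm$. In $c^+$ the rows $2k-1$ and $2k$ are equal, so the terms cancel in pairs. In $c^-$ the rows $2k$ and $2k+1$ are equal, while the first row consists of zeros and the last of ones. What remains is proportional to
\[
f(p,\lm)\prod_j\{1+f(p_j,\lm_j)\}-\{1+f(p,\lm)\}\prod_jf(p_j,\lm_j),
\]
which vanishes because $(1+f)/f=e^{\beta p}/\lm$ is multiplicative. Eq.~(\ref{lt}) is a form of the largest and smallest time equations \cite{Veltman,CCL}, familiar from the retarded/advanced basis \cite{RA}.

In a surviving term, then, each internal vertex $v$ has a child whose sign equals $\ep_v$. It follows that there is a real vector $\gamma$ in the space of external energies with
\be
\ep_v\,\gamma_{C_v}>0\qquad\mbox{for all } v\in\cT-r .
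\label{gam}
\ee
To construct it, choose numbers $\gamma_{C_v}$ of the required signs, going down from the root. The only constraint is that at an internal vertex the numbers of the children add up to that of the vertex. This can be met, as one child has the right sign. At an external vertex $v\neq r$ the difference defines the component $\gamma_v$.

{\it Existence of the limit.} Integrate a surviving term against a smooth function of compact support in $\cD$. The matrices $P^\pm$ are smooth there. Absorb them in the test function, and call the product $\psi(p)$. Using
\[
\frac{\ep}{E-p-i\ep\eta}=i\int_0^\infty du\,e^{i\ep(p-E)u-\eta u},
\]
we obtain
\be
\int_0^\infty\prod_v i\,du_v\,e^{-(i\ep_vE_{C_v}+\eta)u_v}\;\hat\psi(y),\qquad
\hat\psi(y)=\int dp\,\psi(p)\,e^{iy\cdot p},\qquad y\cdot p\equiv\sum_v\ep_vu_vp_{C_v}.
\label{test}
\ee
By Eq.~(\ref{gam}), $y\cdot\gamma=\sum_vu_v|\gamma_{C_v}|$. Hence $|y|$ is at least a positive constant times $\sum u_v$, and $\hat\psi(y)$ falls faster than any power of the $u_v$. By dominated convergence Eq.~(\ref{test}) has a limit as $\eta\to0^+$, which is continuous in the $E_{C_v}$. Moreover, Eq.~(\ref{test}) is bounded uniformly in $\eta$ and in these energies.

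{\it Identification of the limit.} The integral multiplying $W_\cT$ in Eq.~(\ref{trees}) is itself of the form (\ref{A}), with unit fugacity at its internal vertices. So it is independent of $T$, and continuous in the $E_{C_v}$ away from the poles of $f$. Integrate each $E_{C_v}$ against a smooth function $h_v$ whose compact support avoids these poles. Every line then falls faster than any power of ${\rm Re}(\tau-\tau')$, uniformly on the contour.

As each vertex is connected to the root, the vertical pieces now drop out for $T\to\infty$. The remaining integrals, including the Fourier integrals, converge absolutely and factorise in the variables $t_v-t_{v'}$. The result is the product of the matrices $\lim_{\eta\to0^+}\int dE\,h_v(E)\Lm(E,p_{C_v},\lm_{C_v})$, contracted with the weights $w_b(v)$. These limits are locally uniform on $\cD$. Thus the transform of the tree and the limit found in the second step agree after smearing with arbitrary $h_v$. Being continuous in the $E_{C_v}$, they agree without smearing.

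This proves Eq.~(\ref{main}) when $e^{\beta E_C}\neq\lm_C$ for all active bonds. Each $E_C$ is a nonzero linear form in the $\om_e$, so the condition excludes only finitely many hyperplanes. The left side of Eq.~(\ref{main}) is continuous across them by Sec.~IV. So is the right side, by the second step and Eq.~(\ref{Z}). The proof is complete.

Eqs.~(\ref{bound}), (\ref{J}) and (\ref{Z}) give $|W_\cT|\le{\rm const}\prod_e(1+|f_e|)$. Together with the uniform bound on Eq.~(\ref{test}), this allows us to integrate Eq.~(\ref{main}) tree by tree over any spectral densities with $\int d\om\,|\rho_e|(1+|f_e|)<\infty$. In particular, the densities may be the delta functions of free fields, with equal energies on several lines.

The formula also determines the contact terms outside $\cD$. For each external $v\neq r$ choose a path from $r$ to $v$, and multiply the $\lm_e$ on it by $e^{\pm i\delta}$ according to their orientation. This multiplies $\lm_v$ by $e^{i\delta}$ and leaves the internal vertices unchanged. For physical fugacities and small $\delta>0$, no $\lm_I$ in the definition of $\cD$ remains real, so Eq.~(\ref{main}) holds for all $p$. Since $A$ is continuous in the $\lm_e$, the subsequent limit $\delta\to0$ of the sum over trees gives the complete distribution.

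\section{Analytic amplitude}

Dropping the matrix structure from Eq.~(\ref{rec}) defines a rational function of complex external energies $z_v$,
\be
\oA(z)=\prod_{C\in[G-r]}\phi(C),\qquad
\phi(C)=\frac{1}{E_C-z_C}\sum_{v\in C}J(v,C)\prod_{C'\in[C-v]}\phi(C'),
\label{an}
\ee
with $\phi(C)=Z_C$ for static bonds. At the Matsubara points $e^{\beta z_v}=\lm_v$, away from its poles, this is the imaginary-time amplitude. To see this, take the straight contour $\tau=\tau_i-iu$ in Eq.~(\ref{trees}) and integrate from the leaves, using $\int_0^\beta du\,e^{z(u-u')}g=1/(E-z)$ for $e^{\beta z}=\lm$. Vacuum graphs correspond to $X=\{r\}$.

For $n=2$ the trees are chains, and Eq.~(\ref{lt}) forces all signs along a chain to be equal. With $s={\rm diag}(s_a)$ we have $P^+-P^-=s$ and $P^\mp sP^\pm=0$, whence $P^\pm sP^\pm=\pm P^\pm$. We recover the known structure of a self-energy, $A_{ba}(p)=P^+_{ba}\oA(p+i0)-P^-_{ba}\oA(p-i0)$.

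The only denominators in Eqs.~(\ref{rec}) and (\ref{an}) are those of active bonds, and none of them can be spared. {\it For every active bond $C$, $\oA$ has a simple pole at $z_C=E_C$ whose residue does not vanish identically.}

For the proof, expand the static factors by Eq.~(\ref{Zrec}) as well. Regard the $f_e$ and the $x_v=E_v-z_v$, $v\neq r$, as independent variables, with $z_v=0$ at internal vertices. Then $\oA$ is a polynomial in the $f_e$, with coefficients rational in the $x_v$. For $x_v>0$ it equals
\be
\int_0^\infty\prod_{v\neq r}du_v\,e^{-x_vu_v}\,J\big(v,\{w\neq r:\,u_w\ge u_v\}\big).
\label{lap}
\ee
Indeed, such an integral over any set of vertices factorises over its components. In a component $C$, integration over the smallest $u_v$ at fixed differences gives $1/x_C$, with $x_C=\sum_{v\in C}x_v$, and reproduces Eq.~(\ref{an}).

Each line occurs in just one factor $J$ of Eq.~(\ref{lap}), and $\partial/\partial f_e$ deletes it from that factor. Differentiating with respect to all lines outside a spanning tree therefore gives Eq.~(\ref{lap}) for the spanning tree itself. Its recursion has the single term $\pm\prod_e1/x_{C(e)}$, where $C(e)$ is the part cut off from $r$ by the line $e$. These are the denominators of Gaudin's formula \cite{Gaudin65}. Any bond $C$ is some $C(e)$: one joins spanning trees of $C$ and of its complement by a line. The polynomial thus has a nonzero residue at $x_C=0$. The pole is simple, since no term contains $C$ twice.

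It remains to restore the actual values of the variables. If $C$ is active, we can solve $x_C=0$ for one of the $z_v$, leaving all the $\om_e$ free. As $G$ is connected, the $x_v$ then range over the whole hyperplane $x_C=0$. The functions $f(\om_e,\lm_e)$ are algebraically independent over the rational functions of the energies. Hence the residue stays nonzero, as claimed.

We turn to the cost. Let $B$ be the number of bonds, and suppose that they have been tabulated together with the components of each $C-v$. Each bond is evaluated once. Its factors $J$ involve at most $M$ lines in all, and the sets $[C-v]$ have at most $2M$ members in all. At fixed $K$, {\it one value of $\oA$, or of any real-time component at finite $\eta$, takes $O(MB)$ arithmetic operations.}

If some static $E_C$ vanish, we replace $\om_e$ by $\om_e+2^e\xi$, $e=1,\dots,M$, in Eq.~(\ref{Zrec}) and compute with Taylor series in $\xi$. Every $E_C$ then has a nonzero linear term. Each division loses at most one order, so $V$ terms suffice to give $Z_C$ exactly. The cost grows at most by a factor $O(V^2)$.

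Eq.~(\ref{an}) is closest to the recursion of Kaibi and Tag \cite{KT}, which also absorbs one vertex at a time into the root. For lines of one statistics their vertex factor is our $J$, up to normalisation. They keep a denominator for every proper connected set containing the root. We keep only those with connected complement, as in the cross-free representation of vacuum integrals \cite{Capatti}.

The saving can be exponential. In a ladder with $m\ge2$ rungs all $2m$ vertices lie on the boundary cycle. By planarity the two sides of a bond are arcs of this cycle, so $B=m(2m-1)$ and the cost is $O(m^3)$. The recursion of Ref.~\cite{KT} has at least $2^m-1$ denominators, from the rail through the root together with any proper subset of the other rail. Gaudin's formula has at least $2^{m-1}$ terms, from keeping all rungs and one rail segment between each neighbouring pair.

\section{Examples}

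Take first two lines running from $r$ to an external vertex $x$. There is one bond, and Eq.~(\ref{main}) reads $A=(1+f_1+f_2)\Lm(\om_1+\om_2,p,\lm_1\lm_2)$. Since $(1+f_1+f_2)f(\om_1+\om_2,\lm_1\lm_2)=f_1f_2$, we get
\be
A_{11}=\frac{(1+f_1)(1+f_2)}{\om_1+\om_2-p-i0}-\frac{f_1f_2}{\om_1+\om_2-p+i0}.
\ee
For a fermion and a boson, $-A_{11}$ is the loop integral $I$ of Ref.~\cite{MS}.

Next take the lines $1:r\to u$, $2:u\to x$ and $3:r\to x$, with $u$ internal. The bond $\{u\}$ is static, and
\be
\oA=\frac{1}{\om_1+\om_3-z}\left\{\frac{1+f_2+f_3}{\om_2+\om_3-z}+Z_u\right\},\qquad
Z_u=\frac{f_2-f_1}{\om_1-\om_2}.
\ee
A mass insertion in a free line includes the case $\om_1=\om_2$, where the conventional rules produce squares of delta functions. Here Eq.~(\ref{Z}) gives $Z_u=\beta f_1(1+f_1)$. Thus $\oA$ is $-\partial/\partial\om_1$ of the one-loop amplitude $(1+f_1+f_3)/(\om_1+\om_3-z)$, as the mass-derivative formula requires \cite{Fujimoto}.

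Finally consider a two-loop three-point function with external vertices $r,u,x$, an internal vertex $w$, and the lines
\[
1:r\to u,\qquad 2:r\to w,\qquad 3:u\to w,\qquad 4:u\to x,\qquad 5:w\to x .
\]
The five active bonds have the energies
\[
E_{uwx}=\om_1+\om_2,\quad E_{wx}=\om_2+\om_3+\om_4,\quad E_{ux}=\om_1-\om_3+\om_5,\quad
E_x=\om_4+\om_5,\quad E_u=\om_1-\om_3-\om_4 .
\]
The only static bond is $\{w\}$, with $E_w=\om_2+\om_3-\om_5$ and $Z_w=(1+f_2)(1+f_3)f_5\,(1-e^{-\beta E_w})/E_w$. Writing $\Lm^C=\Lm(E_C,p_C,\lm_C)$, we read off from Eq.~(\ref{rec})
\begin{align}
A_{a_xa_ua_r}={}&\Big[\big\{(1+f_2+f_3)(1+f_4+f_5)\,\Lm^{x}s+Z_w\big\}\Lm^{wx}\Big]_{a_xa_u}\Lm^{uwx}_{a_ua_r}\nonumber\\
&+(f_3-f_1)(1+f_4+f_5)\,\Lm^{x}_{a_xa_u}\big[\Lm^{ux}s\Lm^{uwx}\big]_{a_ua_r}\nonumber\\
&+\{(1+f_1)f_3f_4-f_1(1+f_3)(1+f_4)\}\,\Lm^{u}_{a_ua_x}\big[\Lm^{ux}s\Lm^{uwx}\big]_{a_xa_r}.
\end{align}
These four terms give all $(2K)^3$ components, for any statistics and chemical potentials conserved at $w$.

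\section{Discussion}

The two matrices which Mallik and Sarkar found for propagators suffice for amplitudes with any number of legs and loops. The reason is Eq.~(\ref{jump}): a function of one contour time with a definite energy and fugacity is fixed by its jumps. For exact operators the jumps are commutators, and we get the chains of Eq.~(\ref{exact}). For a graph they are the statistical factors of Eq.~(\ref{J}), and we get the trees of Eq.~(\ref{main}), with no loop energy left to integrate.

The results have definite limits. Eq.~(\ref{exact}) was derived in a regulated theory and omits the contact terms outside $\cD$. Eq.~(\ref{main}) holds at fixed spatial momenta, and the integrals over these may still need renormalisation or infrared resummation. The number of bonds, at most $2^{V-1}-1$, remains exponential for highly connected graphs. Lastly, the trees do not have a common sign. Cancellations among them can be large at low temperature, and we have not studied their effect on numerical accuracy.

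\end{document}
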